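\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbf P}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cB{\mathcal B}
\def\cU{\mathcal U}
\def\cZ{\mathcal Z}
\def\ss{\overline{\mathcal S}}
\def\mm{\overline{\mathcal M}}
\def\uu{\overline{\mathcal U}}
\def\zz{\widetilde{\mathcal Z}}
\def\fU{\mathfrak U}
\def\fD{\mathfrak D}

\begin{document}
\title{The class and the irreducibility of the spin Brill-Noether divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper completes the description of the Brill-Noether divisors that Farkas \cite{F1} introduced on Cornalba's moduli spaces $\ss_g^+$ and $\ss_g^-$ of even and odd spin curves \cite{C}. Let $r\geq 1$ and $s\geq 2$ be integers such that $d:=rs+r$ is even, and put
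$$g:=rs+s,\qquad b:=d/2,\qquad a:=g-1-b.$$
A general curve $C$ of genus $g$ has $N:=g!\prod_{i=0}^r i!/(s+i)!$ linear series $\mathfrak g^r_d$, and the difference variety $C_a-C_b$ is a divisor in $\mathrm{Pic}^{a-b}(C)$. The loci in question are
$$\cU^r_{g,d}:=\{[C,\eta]\in \cS_g^{\pm}:\ \eta\otimes L^{\vee}\in C_a-C_b \mbox{ for some } L\in W^r_d(C)\}.$$

Using the description of $C_a-C_b$ as the theta divisor of a vector bundle \cite{FMP}, Farkas realizes $\cU^r_{g,d}$ as the image of a degeneracy locus on the space of linear series. From Khosla's formulas \cite{Kh} he obtains the coefficients of $\lambda,\alpha_0,\beta_0$ in the class of its push-forward. The other coefficients, the number of components and their multiplicities are not determined there, and to our knowledge they have remained unknown. (The case $s=1$, excluded here, gives the theta-null divisor, whose class was found in \cite{F2}.)

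Let $\fU$ be the closure in $\ss_g^{\pm}$ of the cycle on $\cS_g^{\pm}$ obtained by pushing forward this degeneracy divisor. For $1\leq j\leq g/2$, let $\delta_j$ be the pull-back of the usual boundary class of $\mm_g$. Let $\delta_j^-$ be the part of $\delta_j$ on which the side of genus $j$ is odd, counted twice when both sides are odd of genus $g/2$. We set $n_1=M:=N\binom{g-1}{b}$ and, for $j\geq 2$,
$$n_j:=\frac{N}{\binom gj}\left[\binom{r+j}{j}\binom sj\binom{g-j}{b}+\binom{s+j-1}{j}\binom{r+1}{j}\binom{g-j}{a}\right].$$

\begin{theorem}\label{class}
On both $\ss_g^+$ and $\ss_g^-$ one has
$$\fU\equiv M\Bigl(\frac{\lambda}{2}-\frac{\alpha_0}{8}+\frac{2ab}{(g-1)^2(g-2)}\,\Xi\Bigr)-\sum_{j=1}^{[g/2]} n_j\delta_j^-,$$
where
$$\Xi:=(g^2+6g-1)\lambda-\frac{g^2+3g-1}{6}(\alpha_0+2\beta_0)-(g+1)\sum_{j=1}^{[g/2]}j(g-j)\delta_j.$$
\end{theorem}

With one exception, this also determines the class of the reduced locus.

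\begin{theorem}\label{irred}
Suppose $g\neq 6$. On each of $\cS_g^+$ and $\cS_g^-$, the locus $\cU^r_{g,d}$ has exactly one component of codimension one. Let $\uu^r_{g,d}$ be its closure.
\begin{enumerate}
\item If $s\neq r+1$, a general point of this component has exactly one expression $\eta\otimes L^{\vee}=\mathcal O_C(D^+-D^-)$ with $L\in W^r_d(C)$, $D^+\in C_a$ and $D^-\in C_b$. One has $\fU=\uu^r_{g,d}$.
\item If $s=r+1$, it has exactly two, exchanged by Serre duality, and $\fU=2\,\uu^r_{g,d}$.
\end{enumerate}
\end{theorem}

Over the open set of curves with finite $W^r_d$, the locus $\cU^r_{g,d}$ has pure codimension one, so there it is irreducible. For pencils we obtain the complete form of \cite[Theorem 0.1]{F1}.

\begin{corollary}
For $k\geq 2$ and $g=4k+2$, the divisor $\uu^1_{g,2k+2}$ is irreducible, of class
\begin{multline*}
\frac{\binom{4k}{k}\binom{4k+2}{2k}}{8(k+1)(2k+1)(4k+1)}\Bigl((192k^3+736k^2+692k+184)\lambda\\
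-(32k^3+104k^2+82k+19)\alpha_0-(64k^3+176k^2+148k+36)\beta_0\\
-12(k+1)(4k+3)\sum_j j(g-j)\delta_j\Bigr)-\sum_j n_j\delta_j^-.
\end{multline*}
\end{corollary}

The prefactor corrects the one printed in \cite{F1}, and agrees with the genus $6$ example given there. For nets in genus $9$ we find
\begin{multline*}
\uu^2_{9,8}\equiv 14805\lambda-\frac{8225}{4}\alpha_0-3745\beta_0-1050\sum_{j=1}^4 j(9-j)\delta_j\\
-1470\delta_1^--735\delta_2^--75\delta_3^-.
\end{multline*}
The restriction on the genus in Theorem \ref{irred} is necessary.

\begin{proposition}\label{six}
The locus $\cU^1_{6,4}\subset \cS_6^+$ is reducible, and the theta-null divisor is one of its components.
\end{proposition}

We do not determine the full decomposition of $\fU$ in genus $6$.

To prove irreducibility, we show that every component meets a family of curves with a genus $2$ tail, and then link all the points of intersection. This strategy is due to Eisenbud and Harris \cite{EH5}, and Lemma \ref{mono} is a variant of their monodromy theorem \cite{EH4}. The first-order invariant used in Section 5 is essentially a Gaudin Hamiltonian. The motion of a point along a chain of lines in that section is modelled on work of Purbhoo \cite{Pur} and Speyer \cite{Sp}.

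\section{Generalities about limit linear series and difference varieties}

We work over $\mathbb C$, use rational divisor classes, and write line bundles additively. Put $m:=r+1$ and let $R$ be the rectangle with $m$ rows and $s$ columns. Serre duality transposes $R$, exchanges $a$ and $b$, and preserves our statements. One always has $a,b\geq 2$.

Let $\cS$ be the \'etale cover of the stack of genus $g$ curves of compact type given by a theta-characteristic on each component, with fixed total parity. Its coarse space is open in $\ss_g^{\pm}$. We write $\Delta_j^{\pm}\subset\cS$ for the divisor of curves having a node with a side of genus $j$ and parity $\pm$.

\subsection{Shapes}
Limit linear series $\mathfrak g^r_d$ form a proper stack $\sigma:\cG\to\cS$, whose components have dimension at least $3g-3$, see \cite{EH2}, \cite{LO}. In particular $\sigma$ is \'etale at a reduced isolated point of a fibre. Let $\cG^{\circ}$ be the union of the components dominating $\cS$. We write $L_Y$ for the line bundle of the aspect on a component $Y$, and $\rho$ for adjusted Brill-Noether numbers.

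Let $X_1$ be a side of genus $h$ of a node $q$. A series has \emph{shape} $\mu$ on $X_1$ if its vanishing orders at $q$ on that side are $d-h-i+1+\mu_i$, for $1\leq i\leq m$. When all components satisfy the Brill-Noether theorem, every limit series is refined and has $\rho=0$ on each component. The shapes on the two sides of a node are then complementary partitions in $R$. On a rational component the ramification conditions meet properly \cite{EH1}, and transversally if the points are real, hence also if they are general \cite{MTV}. The solutions are counted by the Littlewood-Richardson rule applied to the shapes. The \emph{content} of the box $(i,j)$ is $j-i$.

A \emph{tail} is an elliptic tail, with an even theta-characteristic unless we call it odd. A tail $T$ attached at $p$ imposes at least a cusp on the adjacent aspect. If $L_T\neq dp$, it imposes a base point, and we call it \emph{free}. A \emph{flag curve} is a stable pointed rational curve with $g$ tails attached. A \emph{spine} $(X_1,q)$ is a smooth curve $Y$ of genus $0$ or $1$, with a point $q\in Y$ and tails attached at general points $p_l$. If $Y$ is elliptic, its theta-characteristic may have either parity.

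On a spine of genus $h$, the series whose shape is a given partition of $h$ are reduced and are counted by standard tableaux. If the shape is a row, then $L_Y=dq$. If it is a column, then $L_Y=2\sum p_l+(d-2h+2)q$. Let $f(\mu)$ be the number of standard tableaux of shape $R/\mu$. The hook formula gives
$$f(j)=N\tbinom{r+j}{j}\tbinom sj\big/\tbinom gj,\qquad f(1^j)=N\tbinom{s+j-1}{j}\tbinom mj\big/\tbinom gj,$$
$$f(2)=\frac{Na}{g-1},\qquad f(1,1)=\frac{Nb}{g-1},\qquad f(2,1)=\frac{4Nab}{3(g-1)(g-2)}.$$

\begin{lemma}\label{mono}
Consider series on $\PP^1$ with fixed ramification at $0,\infty$, cusps at $x_1,\ldots,x_n$, and $\rho=0$. As the ordered points $x_l$ vary, these series form an irreducible family, if they exist. The same holds for the series with $\rho=0$ and given shape on a spine.
\end{lemma}
\begin{proof}
The Wronskians of $r$-tuples of sections, divided by $\prod(z-x_l)^{r-1}$, span the series of the dual curve. It has fixed ramification at $0,\infty$, simple ramification at the $x_l$, and no other ramification. By biduality, the family with unordered $x_l$ is an open subset of an intersection of two opposite Schubert varieties, hence irreducible.

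So the monodromy group, a subgroup of $\mathfrak S_n\times \mathrm{Sym}(\mathrm{fibre})$, is transitive on the fibre and surjects onto $\mathfrak S_n$. At a general point of $x_1=x_2$ the limit series are reduced, and each is invariant under the exchange of $x_1$ and $x_2$. Thus the group contains $((12),\mathrm{id})$, and therefore $\mathfrak S_n\times\{\mathrm{id}\}$. This proves the first claim. For an elliptic spine, let all $p_l$ collide with $q$ and apply the first claim to the resulting rational component.
\end{proof}

We need one first-order formula. Let $Y$ be an elliptic curve with $j-1$ tails, of shape $(j)$ at $q$, and suppose the component across $q$ is a line with the node at $\infty$. The aspect $V$ on this line is spanned by polynomials of degrees $d,d-j-1,\ldots,d-j-r$. Hence all its members of degree $d$ have the same sum of roots $h(V)$. Smooth the node by moving each special point $z$ of the line to $q+tz\in Y$. On an \'etale sheet of $\cG$,
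\begin{equation}\label{first}
L_Y=dq+t\,h(V)+O(t^2),
\end{equation}
because a section converging to a polynomial with roots $z_i$ has its $d$ zeros at $q+t(z_i+o(1))$.

\subsection{The difference divisor}
Line bundles on a curve $X$ of compact type, taken up to twisting, form a torsor under $J(X)$ and are determined by their aspects. Let $\pi_Y:X\to Y$ be the retraction to a component. The $Y$-aspect of a divisor $D$ is $\pi_Y(D)$. That of $\eta$ is $\eta_Y+\sum g_iq_i$, where $g_i$ is the genus of the subcurve attached at $q_i$.

For a point of $\cG$ set $\xi:=\eta-L$. A \emph{presentation} is an equality $\xi=D^+-D^-$ with $D^+\in X_a$ and $D^-\in X_b$. We give the points of $D^{\pm}$ the \emph{sign} $\pm$. Pushing forward the relative product $X_a\times X_b$ defines a relative Cartier divisor $\fD$ in the universal torsor. Its fibre over $X'\cup X''$ is the sum of the cycles
\begin{equation}\label{product}
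\tbinom{g(X'')}{b-b'}\ (X'_{a'}-X'_{b'})\times J(X''),\qquad a'+b'=g(X')-1,
\end{equation}
suitably translated, and of those with $X'$ and $X''$ exchanged. A presentation is \emph{regular} if $D^+$ and $D^-$ are disjoint, avoid the nodes, and satisfy $h^0(\omega_X(-D^+-D^-))=1$. The difference map is then an immersion, so the presentation defines a branch of $\fD$ that is smooth over $\cS$.

Call a component $Y$ of positive genus \emph{saturated} if $\xi_Y$ cannot be written using fewer than $g(Y)$ signed points and an integral combination of the nodes. (Only finitely many such combinations matter.) A presentation has only $g-1$ points, so none exists if all components are saturated. If it has no point on an elliptic component $Y$ and one point for each unit of genus elsewhere, then the condition on $Y$ reads
\begin{equation}\label{branch}
L_Y=\eta_Y+2\pi_Y(D^-).
\end{equation}
On a saturated elliptic component, the point is determined by the signs and is not a node. A tail that is not free is saturated.

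\begin{lemma}\label{sat}
For a series with $\rho=0$ on an elliptic spine, $Y$ is saturated unless $\eta_Y$ is odd and the shape is a row or a column.
\end{lemma}
\begin{proof}
For rows and columns, use the formulas for $L_Y$ above. For another shape, suppose $L_Y=\eta_Y+\sum m_lp_l+m_0q$ with integers $m_l$. By Lemma \ref{mono} this holds for all series of that shape. Let all points except $p_1$ collide with $q$. Both shapes $(2)$ and $(1,1)$ then occur on $Y$ together with its remaining tail. They give $m_1=0$ and $m_1=2$, a contradiction.
\end{proof}

Applied to a spine of genus $g$, the lemma shows that $\cZ:=\xi^*\fD$ is a divisor on $\cG^{\circ}$. Over non-hyperelliptic smooth curves it is the degeneracy divisor of \cite{F1}, by \cite{FMP}.

\subsection{Good points}
Let $\zz$ be the stack, proper over $\cS$, of points of $\cG$ together with a presentation. Near a regular presentation it is a hypersurface in $\cG$, which we call a \emph{branch}. Such a point is \emph{good} if, for some smooth curve $B$ in $\cS$, the preimage $\sigma^{-1}(B)$ is a smooth curve transverse to the branch at this point. By the lower bound on $\dim\cG$, both $\cG$ and $\zz$ are then smooth there, of dimensions $3g-3$ and $3g-4$. Consequently, \emph{an irreducible family in $\zz$ whose closure contains a good point lies in the unique component through that point}.

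We say that a point is of \emph{type V} if the series is refined, the presentation is regular, and the following hold.
\begin{itemize}
\item One component has $\rho=-1$. It is either a genus $2$ curve attached at a Weierstrass point, or an elliptic curve with two nodes differing by a point of order $2$.
\item One elliptic component $Y$ has $\rho=1$ and carries no point of the presentation.
\item The other aspects have $\rho=0$ and are reduced.
\end{itemize}
Such a point is good. Indeed, let $B$ move the special node. The Weierstrass and torsion conditions are reduced, so $\sigma^{-1}(B)$ is locally isomorphic to $\mathrm{Pic}^d(Y)$, and (\ref{branch}) cuts out a reduced point. Points of type V persist under deformations that preserve the special component and its special nodes.

\section{The class of the spin Brill-Noether cycle}

\begin{proposition}\label{boundary}
On $\cS$ there is an equality of cycles $\sigma_*\cZ=\fU+\sum_j n_j\delta_j^-$.
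\end{proposition}
\begin{proof}
We compute at a union $X=X_1\cup_q X_2$ of two elliptic spines with central components $Y_1,Y_2$. The map $\sigma$ is \'etale over $X$. By Lemma \ref{sat}, a series has a presentation only if one spine, say $X_1$ of genus $j$, is odd and its shape is a row or a column. By Serre duality it suffices to treat the $f(j)$ series with a row.

By (\ref{branch}), a presentation with no point on $Y_1$ has sign $+$ on all tails of $X_1$. The signs on $X_2$ can be chosen in $\binom{g-j}{b}$ ways. If $Y_2$ is saturated, these are all the presentations, and they are regular.

Otherwise $m=2$, $j=s$, and both spines are odd with row shape. Each of the $g-2$ tails carries a point. If the remaining point were on a tail or at a node, comparing coefficients of the $p_l$ would give $b\leq 1$. So the presentations are those just described and those with $X_1,X_2$ exchanged. They are regular, since the point $y\in Y_2$ satisfies $\pm(y-q)=2\sum(p_l-q)$, the sum being over the non-empty set of negative tails of $X_2$.

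Including columns, we obtain $n_j$ branches for each odd side of genus $j$. Each contains the boundary divisor, along which its equation says that the odd theta-characteristic is effective. It remains to show that this vanishing is simple.

Choose a tail $T$ of $X_2$. Take it positive if $j=1$, and in the exceptional case above take it so that another negative tail remains. By Lemma \ref{mono} we may specialize the branch so that $T$ collides with $q$ and enlarges the shape $(j)$ to $(j,1)$. The presentation stays regular. On the new line, put $X_1$ at $\infty$, $T$ at $1$, and the rest at $0$. The aspect there contains $z^{d-j-1}$ and $z^{d-1}(z-h)$. Their ratio is critical at $1$, so $h=(j+1)/j$. By (\ref{first}) and (\ref{branch}), the branch has equation $th+O(t^2)$ if $T$ is positive, and $t(h-2)+O(t^2)$ if $T$ is negative. In both cases the linear term is non-zero.
\end{proof}

Let $C$ be a general even spin curve of genus $2$, and let $(C',q)$ be a spine of genus $g-2$ with central component $Y$. Our test curve is
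$$\gamma:=\{C\cup_{p\sim q}C':p\in C\}\subset\Delta_2^+.$$
Its degree is $-2$ on $\Delta_2^+$, and zero on $\lambda$ and on the other boundary divisors.

\begin{proposition}\label{gamma}
Suppose that $Y$ is rational or that $g\geq 9$. Every point of $\zz$ over $\gamma$ is good, and is of one of the following kinds.
\begin{itemize}
\item[(H)] $p$ is one of the $8$ points with $2p-\eta_C$ effective. Either $C$ has shape $(2)$ and one negative point, or it has shape $(1,1)$ and one positive point.
\item[(V)] $p$ is a Weierstrass point, $C$ has shape $(2,1)$, and one tail is free and carries no point.
\item[(V$_0$)] $p$ is a Weierstrass point, $C$ has shape $(2,1)$, and $Y$ is elliptic, has $\rho=1$ and carries no point.
\end{itemize}
\end{proposition}
\begin{proof}
If $p$ is not a Weierstrass point, then $\sigma$ is \'etale and the components of $C'$ are saturated. Moreover $L_C=dp$ or $L_C=K_C+(d-2)p$. As $\eta_C$ is not effective, a presentation exists exactly as described in (H). The points in question form the ramification divisor of $|K_C+\eta_C|$. Write $C$ as $y^2=f_1f_2$, with cubics $f_i$ defining $\eta_C$. This divisor lies over the four critical points of $f_1/f_2$, so it is reduced. Hence the points (H) are good.

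Let $p$ be a Weierstrass point. If $L_C\neq dp$, then $\rho\geq 1$ on $C$, which additivity of $\rho$ excludes. So $L_C=dp$ and $C$ is saturated. Writing $\eta_C=w_1+w_2-p$ with Weierstrass points $w_i$, the two points on $C$ are $w_1,w_2$, with arbitrary signs. The aspect on $Y$ is subject to conditions with $\rho=1$. If a tail is free, this aspect also has a base point. It is then one of $f(2,1)$ reduced solutions, the series is refined, and $Y$ is saturated when it is elliptic. This gives the points (V), which are of type V.

If no tail is free, a presentation exists only if $Y$ is elliptic and carries no point. Since $a,b\geq 3$, there are tails of both signs. Let one tail of each sign collide at a general point $p'\in Y$, and let all other tails collide with $q$. We call this the \emph{adapted configuration}. By (\ref{branch}), now
$$L_Y=\eta_Y+2p'+(d-2)q.$$
Let $u_1<\cdots<u_m$ be the vanishing orders on $Y$ at $p'$, and $v_1>\cdots>v_m$ those at $q$. The sequence $u$ is at least $(0,3,4,\ldots)$ or at least $(1,2,4,\ldots)$.

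Suppose $u_i+v_i=d$ for some $i$. Then $u_i=2$, so $i\leq 2$. If $i=2$, then $u_1=1$ and $v_1\geq d-1$, which is impossible. If $i=1$, the weight of $u$ exceeds the required one by at least $2$. This contradicts additivity, since $\rho\geq -1$ on $C$ and $\rho\geq0$ on the other components. So $u_i+v_i\leq d-1$ for all $i$, and $\rho\geq1$ on $Y$. Additivity now shows that the series is refined and the point is of type V. By properness and openness, the same holds for general positions of the tails.
\end{proof}

\noindent\emph{Proof of Theorem \ref{class}.} Over the partial compactification by general irreducible nodal curves, the alternating sum computed in \cite[Section 2]{F1} gives the degeneracy divisor the class
$$\binom{g-1}{b}\Bigl(\frac{\lambda}{2}-\frac{\alpha_0}{8}-\frac{\mathfrak a}{2}+\frac{b\,\mathfrak b}{g-1}+\frac{b(a-b+1)\kappa_1-4ab\lambda}{2(g-1)(g-2)}\Bigr).$$
Here $\mathfrak a$ and $\mathfrak b$ are the fibre integrals of $c_1(L)^2$ and $c_1(L)c_1(\omega)$. We have $\kappa_1=12\lambda-\delta_0$, where $\delta_0=\alpha_0+2\beta_0$. By \cite{Kh}, up to normalization terms that cancel, $\sigma_*\mathfrak b=dN\kappa_1/(2g-2)$ and
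$$\sigma_*\mathfrak a=\tfrac{dN}{(g-1)(g-2)}\bigl((gd-2g^2+8d-8g+4)\lambda+\tfrac16(2g^2-gd+3g-4d-2)\delta_0\bigr).$$
Substitution gives the coefficients of $\lambda,\alpha_0,\beta_0$ in the theorem. So the class of $\fU$ has these coefficients after subtracting $u\alpha_0+v\beta_0$, where $u,v\geq0$ are the multiplicities of possible boundary components.

On $\cS$, the class of $\xi^*\fD$ does not depend on $\eta$. Indeed, if $\tau$ is a $2$-torsion section, the function $n\mapsto(\xi+n\tau)^*\fD$ is periodic, and it is polynomial by the theorem of the cube. Therefore
$$\sigma_*\cZ\equiv\bar\lambda\lambda-\sum c_j\delta_j,$$
with the same coefficients for both parities. We compute them in the even case. The cycle $\sigma_*\cZ$ misses all flag curves with even tails, so $c_j=\frac{j(g-j)}{g-1}c_1$ by \cite[Section 3]{EH3}.

Take $Y$ rational in Proposition \ref{gamma}. Each point over $\gamma$ that lies on $\cG^{\circ}$ contributes $1$ to $\gamma\cdot\sigma_*\cZ=2c_2$. Thus
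\begin{align*}
2c_2&\leq 8f(2)\tbinom{g-2}{b-1}+8f(1,1)\tbinom{g-2}{a-1}+6(g-2)f(2,1)\tbinom{g-1}{b}\\
&=8Mab(g+1)/(g-1)^2.
\end{align*}
Equivalently, $c_1\leq c:=2Mab(g+1)/((g-1)(g-2))$.

Finally, attach a pencil of plane cubics, with its three even theta-characteristics, to a general pointed spin curve of genus $g-1$. The resulting curve $\Gamma$ has degrees $3,12,12,-3$ on $\lambda,\alpha_0,\beta_0,\delta_1$, and degree $0$ on the $\delta_j^-$ and the other $\delta_j$, see \cite{F2}, \cite{FV}. Such curves cover a boundary divisor, so by Proposition \ref{boundary}
$$0\leq\Gamma\cdot\fU=3(c_1-c)-12(u+v).$$
Hence $c_1=c$ and $u=v=0$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Proposition \ref{six}.} Let $\eta$ be a vanishing theta-null on a curve $C$ of genus $6$, and let $L\in W^1_4(C)$. The curves in $C_2$ of divisors subordinate to a $\mathfrak g^1_5$ and to a $\mathfrak g^1_4$ have intersection number $4\cdot3-6=6$. So there is $D\in C_2$ with $\eta-D$ and $L-D$ effective, and $\eta-L\in C_3-C_2$. Thus $\Theta_{\mathrm{null}}\subset\cU^1_{6,4}$. But $\gamma$ misses the closure of $\Theta_{\mathrm{null}}$, whereas $\gamma\cdot\fU=672$. \hfill$\Box$

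\section{The components of $\cU^r_{g,d}$ and the test curve}

From now on $g\neq 6$, and by duality we assume $s\geq m$. Then $R$ contains the $2\times5$ or the $3\times3$ rectangle, $a\geq b\geq3$, and $g-4>s$. All spines in $\gamma$ will be elliptic. We first need a stronger monodromy statement.

\begin{lemma}\label{four}
Fix any four distinct points $x_1,\ldots,x_4\in\PP^1$, and let $\cB$ be the corresponding fibre of $\mm_{0,g}\to\mm_{0,4}$. The space of limit series on the flag curves parametrized by $\cB$ is irreducible.
\end{lemma}
\begin{proof}
The space is finite over $\cB$, and each of its components dominates $\cB$. First leave $x_5,\ldots,x_g$ unordered. By the duality used in Lemma \ref{mono}, the series with distinct $x_l$ form an open subset of
$$W=H_1\cap\cdots\cap H_4\subset G(m,m+s).$$
Here $H_k$ is the Schubert divisor of spaces $U$ of polynomials of degree $<m+s$ that are ramified at $x_k$. The scheme $W$ is connected and Cohen-Macaulay of dimension $g-4$. So it is irreducible once it is smooth in codimension one.

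The singular locus of $H_k$ is a Schubert variety of codimension $4$, and meets $W$ in codimension $3$. At a smooth point $U$, the conormal line of $H_k$ is spanned by a tensor $v_k\otimes\phi_k\in U\otimes U^{\perp}$. The polynomial $v_k$ vanishes to order $m$ at $x_k$, and $\phi_k$ is a combination of derivatives of order $<m$ at $x_k$. The $SL_2$-invariant pairing identifies $\phi_k$ with a polynomial vanishing to order $s$ at $x_k$.

Suppose $j$ of these tensors satisfy a relation with non-zero coefficients. Then the ranks of the corresponding sets $\{v_k\}$ and $\{\phi_k\}$ add up to at most $j$. If the $v_k$ are proportional, then $jm<m+s$ and the $\phi_k$ are independent, which is impossible. Symmetrically, the $\phi_k$ are not proportional. So $j=4$ and both sets span pencils. The Pl\"ucker formula gives
$$4(m-1)\leq2(m+s-2),\qquad 4(s-1)\leq2(m+s-2).$$
Hence $m=s\geq3$, and there are only finitely many such pencils. They confine $U$ to finitely many Grassmannians of dimension $(m-2)^2\leq g-8$. This proves that $W$ is irreducible.

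Now let $x_5,\ldots,x_g$ all collide with $x_4$, and require shape $(3)$ on the side containing $x_1,x_2,x_3$. The aspect on that side is unique and reduced. By Lemma \ref{mono}, these series form an irreducible family, whose general point is a smooth point of our space. The component containing this family is invariant under $\mathfrak S_{g-4}$. Since the quotient is irreducible, it is the only component.
\end{proof}

\begin{proposition}\label{meets}
Every irreducible divisor $Z\subset\cS$ contained in the closure of $\cU^r_{g,d}$ satisfies $Z\cdot\gamma>0$.
\end{proposition}
\begin{proof}
The rational Picard group of $\cS_g^{\pm}$ is generated by $\lambda$, see \cite{Put}. So, after multiplying $Z$ by a positive integer, there is a section $F$ of $k\lambda$ on $\cS$ with
$$\mathrm{div}(F)=Z+\sum z_j^{\pm}\Delta_j^{\pm},$$
each boundary divisor being listed once. We have $k>0$, since the boundary of the Satake compactification has codimension at least $2$. Moving the node on a side of genus at least $2$ shows that all $z_j^{\pm}\geq0$. Suppose that $Z\cdot\gamma=2z_2^+=0$.

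\smallskip
\emph{Step 1: $z_1^+=0$.} Attach three tails and a fixed elliptic spine of genus $g-3$ to a varying curve in $\mm_{0,4}$. By Lemma \ref{sat} all components are saturated, so this family misses $Z$. Therefore $3z_1^++z_3^+-3z_2^+=0$, and $z_1^+=0$.

\smallskip
\emph{Step 2: $z_1^-=2k$.} Consider the family of curves $C\cup_pC'$, where $C'$ is fixed and $(C,p)$ runs through all even pointed spin curves of genus $2$ and compact type. Since $Z\cdot\gamma=0$, the restriction of $Z$ is a union of components of fibres of the map forgetting $p$. It contains no fibre with $C$ smooth, because $2p-\eta_C$ is not effective for general $p$. By Lemma \ref{sat}, it does not contain the divisor where $C$ has two even components.

Let $\Delta$ be the divisor where $C$ has two odd components. Near its general point, (\ref{product}) shows that each of the $N$ sheets of $\cG$ meets $\fD$ in a sum of $\binom{g-1}{b}$ divisors. Each of these is given by the theta function of $C$, evaluated at $\eta_C$ or at $2p-\eta_C$. The first function is the theta constant, whose divisor is $\Delta$, so that $\lambda\equiv2\Delta$. The second agrees with the first when $p$ is a Weierstrass point, so it vanishes at most simply along $\Delta$. Thus $\sigma_*\cZ$ has multiplicity at most $M=n_1$ along $\Delta$. By Proposition \ref{boundary}, $Z$ does not contain $\Delta$.

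So $Z$ misses the family, and $k\lambda\equiv z_1^-\Delta$ on it. Regular functions on the family are constant, hence $z_1^-=2k>0$.

\smallskip
\emph{Step 3: odd parity.} Fix an elliptic curve $Y$ whose parity is that of $\cS$, and attach $g-1$ fixed tails at varying points. This gives a complete irreducible family on which $\lambda$ is trivial, so $F$ is constant on it. By Lemma \ref{sat} and Step 1, the constant is non-zero. The family contains flag curves having $Y$ as a tail. In the odd case this contradicts $z_1^->0$. In the even case it shows that $F$ is non-zero at a flag curve with even tails.

\smallskip
\emph{Step 4: even parity.} Attach $g-4$ fixed tails to an even spin curve of genus $4$ and compact type. The value of $F$ does not depend on the points of attachment. It defines a section $F_4$ of $k\lambda$ in genus $4$, non-zero at a flag curve with even tails. Hence
$$\mathrm{div}(F_4)=Z_4+z'\Delta_1^-+z''\Delta_2^-,\qquad z'\geq2k,$$
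where $Z_4$ has no boundary component. On $\Delta_2^+$, the quotient of $F_4$ by the $2k$-th power of the theta constant is regular, hence a non-zero constant. So $Z_4$ misses $\Delta_2^+$. On the other hand, $Z_4$ has degree $4z'>0$ on the curve $\mm_{0,4}$ of flag curves with four odd tails. Thus $Z_4$ contains a curve $X_0$ consisting of a line and odd tails $E_1,\ldots,E_4$ attached at distinct points $x_1,\ldots,x_4$.

Take a smooth curve germ mapping to $Z_4$ through $X_0$, with smooth general member. Let $\cB'$ be the space of stable $(g-4)$-pointed curves over this germ. It is normal and irreducible, and contains the space $\cB$ of Lemma \ref{four}. After attaching tails at the marked points $p_l$, it maps into $Z$. Near $\cB$ the map $\sigma$ is finite and no tail is free. So there are signs $\epsilon_l$, and a component $\mathcal Y$ of $\cG|_{\cB'}$ dominating $\cB'$, along which the following closed condition holds:
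\begin{itemize}
\item[$(*)$] on the genus $4$ curve, $\xi-\sum\epsilon_lp_l$ is a signed sum of three points.
\end{itemize}
By Lemma \ref{four}, $\mathcal Y$ contains all limit series over $\cB$.

Let $p_l$ collide with $x_l$, for $l=1,\ldots,4$. On the resulting genus $2$ subcurve require shape $(2)$ if $\epsilon_l=-$, and shape $(1,1)$ if $\epsilon_l=+$. Such a series exists. Indeed, by Pieri's rule every product $\sigma_2^i\sigma_{1,1}^{4-i}$ contains $\sigma_{3,3,2}$, and also contains $\sigma_{4,4}$ or $\sigma_{5,3}$.

Near this series, $\mathcal Y$ is finite over the normal space $\cB'$, hence maps openly to it. So $\mathcal Y$ contains a series with the same shapes on a nearby curve where $p_l$ is a general point of $E_l$, for $l=1,\ldots,4$. Up to multiples of $x_l$, the $E_l$-aspect of $\xi$ is then $-\epsilon_lp_l$. But one of the four $E_l$ carries none of the three points in $(*)$ away from its node. On that component $(*)$ gives the aspect $+\epsilon_lp_l$, a contradiction.
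\end{proof}

\section{The irreducibility of $\uu^r_{g,d}$}

We call two good points \emph{linked} if they lie on the same component of $\zz$.

\begin{proposition}\label{linked}
All points of $\zz$ over $\gamma$ are linked.
\end{proposition}
\begin{proof}
The data $(C,p,w_1,w_2)$ at a Weierstrass point vary in an irreducible family, and the tails can be relabelled. Let $a'$ be the number of positive points on $C$. By Lemma \ref{mono}, the component through a point (V) depends only on $a'$ and on the sign of the point on $Y$. A point (V$_0$) specializes to the adapted configuration. By Lemma \ref{mono} applied to the line at $q$, its component depends only on $a'$ and on the shape $\mu\in\{(2),(1,1)\}$ of the two tails at $p'$.

\smallskip
\emph{Step 1: reduction to $a'=1$.} Let $E$ be an even elliptic curve with tails $T_1,T_2$ attached at $p_1,p_2$, where $p_1-p_2$ has order $2$ and differs from $\eta_E$. This is a hyperelliptic curve of genus $3$. For $q\in E$ it has a series of shape $(2,2)$ at $q$, with $L_E=2p_1+(d-2)q$. Fix signs on $T_1,T_2,E$. Attach at $q$ a fixed curve with a series and a presentation, and let $q$ vary. We get an irreducible curve in $\zz$.

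When $q$ tends to $p_2$, the subcurve $T_1\cup E$ becomes a degenerate genus $2$ curve attached at a Weierstrass point. When $q$ tends to $p_1$, the same happens to $T_2\cup E$. At both ends $E$ is saturated.

Start with a point (V), or a point (V$_0$) in the adapted configuration. Degenerate $C$ to $T_1\cup E$, and let a non-free tail $T_2$ collide with $q$, enlarging the shape $(2,1)$ to $(2,2)$. Lemma \ref{mono} allows this. The result is an end of a curve as above, and both ends are of type V; for (V) we use Lemma \ref{sat} and $g-4>s$. So we can exchange the sign of a point on $C$ with that of a tail. As $a,b\geq3$, we can always reach $a'=1$. This changes neither $\mu$ nor the sign on $Y$.

\smallskip
\emph{Step 2: linking (V$_0$) to (V).} Take a point (V$_0$) in the adapted configuration with $a'=1$. The line at $q$ carries tails of both signs. Let one of them, $T$, of sign $\epsilon$, collide with the node on $Y$, and add to $\mu$ a box of content $c$. By Lemma \ref{mono} and Pieri's rule we may choose
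$$(c,\epsilon)=(2,+)\mbox{ or }(2,-)\ \mbox{ if }\mu=(2),\qquad (c,\epsilon)=(1,-)\ \mbox{ if }\mu=(1,1).$$

Smooth $Y\cup T$ to a general genus $2$ curve $C_0$ with nodes $p',q'$, keeping the rest fixed. The aspect on $C_0$ has a section with divisor $(2-c)p'+(d-3+c)q'+z$. If $z'\in C_0$ is the point of the presentation, the condition on $C_0$ is
\begin{equation}\label{double}
z+\epsilon z'\sim\eta_{C_0}+cp'+(\epsilon-c)q'.
\end{equation}
The solutions $(z,z')$ form a double cover of $C_0\times C_0$. If it were reducible, $z$ and $z'$ would be rational maps $C_0\times C_0\dashrightarrow C_0$. Such a map is constant, or is a projection followed by the identity or the hyperelliptic involution. Passing to Jacobians would give $|c|+|\epsilon-c|\leq2$, which is false. So the cover is irreducible.

On $Y\cup T$, equation (\ref{double}) has two solutions. The one with $z\in Y$ is our point. For the other, $T$ is free and $z'\in Y$ satisfies $\epsilon(z'-q')=\eta_Y+c(p'-q')$. Since $c\neq0,\epsilon$, the point $z'$ is not a node. This second solution is of type V, and deforms to a point (V) with sign $\epsilon$ on $Y$. At both solutions the series is determined by its line bundle and shapes, so the two points are linked.

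Thus every point (V$_0$) is linked to a point (V). Those with $\mu=(2)$ exist and are linked to points (V) of both signs. Hence all points (V) and (V$_0$) are linked.

\smallskip
\emph{Step 3: linking (H) to (V).} Take a point (H) of shape $(2)$, and write $x$ for the node on $C$. Let a tail collide with this node and enlarge the shape to $(2,1)$. Deform this tail to an elliptic curve $E$ with two nodes $x$ and $q$. We obtain good points on curves $C\cup_xE\cup_qC''$. From now on we fix the spine $C''$ and all data on it. Let $q-x$ tend to a point of order $2$ different from $\eta_E$. Then $E$ stays saturated.

Consider the following admissible triple cover of a chain of three lines.
\begin{itemize}
\item Over the first line lies $C$, mapped by $|3x|$.
\item Over the third lie $E$, mapped by $|2x|$, and a line mapped isomorphically.
\item Over the middle line lies a rational curve, with ramification profiles $(3)$ and $(2,1)$ over the two nodes.
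\end{itemize}
The point $q\in E$ is a simple ramification point. We allow the branch points on the first line to coincide. The deformation space of this cover is smooth, compare \cite[Section 4]{HM}: if $t_1^3$ and $t_2^2$ smooth the two nodes of the target, then $t_1,t_2$ are part of a coordinate system. Its general point is a genus $3$ curve with a pencil $A$ of degree $3$ ramified at $q$. The bundle $A+(d-3)q$ carries a $\mathfrak g^r_d$ of shape $(2,1)$ at $q$.

Our presentation on $C\cup E$ is regular. Let $\Psi$ be the equation of its branch, pulled back to the deformation space. The locus $t_1=t_2=0$ is smooth over the moduli of $(C,x)$. On it, $\Psi$ is the reduced equation for $2x-\eta_C$ to be effective. So $t_1,t_2,\Psi$ have independent differentials, and $\{\Psi=0\}$ is smooth. It therefore gives an irreducible family in $\zz$.

For $t_1=0\neq t_2$ this family contains our good points. For $t_2=0\neq t_1$, the difference $q-x$ has order $2$, and $L_C=(d-1)x+z$ with $x+z-\eta_C$ effective. Here $(C,x)$ is general, since the last condition has finitely many solutions $z$. Specialize $C$ to a line with two tails. One of them becomes free, and we reach a point of type V.

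A free tail only contributes a base point, so we may slide it across $E$ and onto the central component of $C''$. The other tail and $E$ then form a genus $2$ curve attached at a Weierstrass point. The result deforms to a point (V).

For a point (H) of shape $(1,1)$, use the same family with $A$ replaced by $K-A+2q$ and the two signs reversed.
\end{proof}

By Propositions \ref{meets} and \ref{linked}, exactly one component of $\zz$ maps onto a divisor meeting $\cS_g^{\pm}$. It is generically reduced. It lies over $\cG^{\circ}$, since $\sigma$ is \'etale at the points (H). This proves the first assertion of Theorem \ref{irred}. It also gives $\fU=e\cdot\uu^r_{g,d}$, where $e$ is the degree of this component over its image.

\section{The linear series at a general point of $\uu^r_{g,d}$}

The following statement completes the proof of Theorem \ref{irred}.

\begin{proposition}
One has $e=1$ if $s>m$, and $e=2$ if $s=m$.
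\end{proposition}
\begin{proof}
Degenerate $C$ to an even elliptic curve $E$ with a tail attached at $p$ and the node $q$, where $2(p-q)=\eta_E$. All points of $\zz$ over $C\cup_qC'$ are good points of kind (H). Their branches map isomorphically to smooth hypersurface germs in $\cS$. Call two of them \emph{partners} if these germs coincide. This relation persists under continuation through good points, and each point has $e$ partners, itself included. Let $P$ be a point with shape $(2)$ on $C$ and sign $-$ on $Y$, and let $P'$ be a partner.

\smallskip
\emph{Step 1: the signs.} Put $b_l=1$ if the $l$-th tail of $C'$ is negative for $P$, and $b_l=0$ otherwise. Define $b'_l$ likewise for $P'$. Both values occur among the $b_l$.

Let two tails, numbered $1$ and $2$, collide with $q$. The points stay good, by Lemma \ref{sat}. Then move these tails to the points $q+t(1\pm v)$ of $E$. On every sheet $L_E$ is an even function of $v$, since exchanging the two tails fixes each limit series at $t=v=0$. At that point, the equation $\Psi$ given by (\ref{branch}) therefore satisfies
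$$\partial_t\partial_v\Psi=-2(b_1-b_2).$$
At $t=0$ the function $\Psi$ does not depend on $v$, and $\partial_p\Psi$ equals $-2$ for shape $(2)$ and $+2$ for shape $(1,1)$. Comparing the zero loci for $P$ and $P'$, for all pairs of tails, we find that $b'_l=b_l$ if $P'$ has shape $(2)$, and $b'_l=1-b_l$ otherwise.

In the second case, $P'$ has one positive point on $C$, exactly $b-2$ on the tails of $C'$, and at most one on $Y$. So $a\leq b$, which means $s=m$. When $s=m$, Serre duality is an involution preserving partners and exchanging the two shapes. It therefore suffices to prove that $P'=P$ whenever $P'$ has shape $(2)$. In that case all signs of $P$ and $P'$ agree.

\smallskip
\emph{Step 2: a quadratic differential.} Keep one tail of each sign on $Y$, forming a genus $3$ subcurve $X_3$. Move the other tails $T_1,\ldots,T_{g-5}$ to a line, to which $X_3$ is attached and which meets $E$ at $x_0=\infty$. The presentation on $X_3$ is regular for every shape. This follows from Lemma \ref{sat}, except for an odd row or column. In those cases the point on $Y$ differs from the node by $\pm2$ times the difference between the node and the point of attachment of a tail.

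Let $V,V'$ be the aspects of $P,P'$ on the line. By (\ref{first}) and (\ref{branch}), we have $h(V)=h(V')$ for all positions of the special points.

Let $y^{(m)}+A_1y^{(m-1)}+A_2y^{(m-2)}+\cdots=0$ be the differential equation with solution space $V$. The quadratic differential
$$S_V:=\Bigl(A_2-\frac{m-1}{2}A_1'-\frac{m-1}{2m}A_1^2\Bigr)dz^2$$
is invariant under M\"obius transformations and under multiplying $V$ by a function. It has poles of order at most $2$, only at the special points. By the indicial equation, its leading coefficient at a node with shape $\mu$ is $-\mathrm{ct}(\mu)$ plus a term depending only on $|\mu|$. Here $\mathrm{ct}$ denotes the sum of contents.

We claim that $S_V-S_{V'}$ is holomorphic at $x_0$. The two series have proportional Wronskians, hence the same $A_1$. With $\theta=z\partial_z$, write $z^m$ times the differential operator as $I(\theta)+z^{-1}Q(\theta)+\cdots$. The polynomial $I$ is the same for $V$ and $V'$. The difference $Q-Q'$ has degree at most $m-2$, and its coefficient in that degree is the coefficient of $z^{-3}$ in the difference of the two $A_2$.

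A solution $z^n+uz^{n-1}+\cdots$ gives $Q(n)+uI(n-1)=0$. So $Q$ and $Q'$ both vanish at $d-3,\ldots,d-m$. They also agree at $d$, because $h(V)=h(V')$. These are $m-1$ values, hence $Q=Q'$, and the claim follows.

Now degenerate the line to a chain carrying $T_1,\ldots,T_{g-5},X_3$ in this order, and move $x_0$ along it. Suppose $x_0$ lies on its own component, just after $T_k$. Let $\nu_k$ be the shape of $P$ on the subcurve containing $T_1,\ldots,T_k$, and $\mu_k$ its shape on the subcurve that also contains $C$. Then $\mu_k/\nu_k$ is a horizontal strip of two boxes. The shape $\mu_k$ is already defined, and stays constant, while $x_0$ has not passed this position. Use primes for $P'$. On the component of $x_0$, the claim shows that $S_V-S_{V'}$ is a multiple of $dz^2/z^2$. Comparing the two nodes gives
\begin{equation}\label{content}
\mathrm{ct}(\mu_k/\nu_k)=\mathrm{ct}(\mu'_k/\nu'_k).
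\end{equation}

\smallskip
\emph{Step 3: choosing the path.} We may choose $P$ so that, with $x_0$ at the start of the chain, the shapes $\mu_k$ fill $R$ row by row. While the first row is being filled, the strip consists of its last two boxes. Let $j\geq2$, and suppose that the next box to be added is $(j,u)$. We claim that for $u\leq s-2$ we can move $x_0$ past the next tail so that the strip stays equal to $\{(j-1,s-1),(j-1,s)\}$.

As $x_0$ moves on the component carrying that tail, the aspects form a double cover of $\PP^1$, by Pieri's rule. It is enough to show that this cover is irreducible. Put the other special points at $0,1,\infty$. If the cover splits into two sheets, the difference of their quadratic differentials has the form
$$\frac{w(x_0)\,dz^2}{z(z-1)(z-x_0)}.$$
Up to sign, $w(0)$, $w(1)$ and $\lim w(x_0)/x_0$ are the differences of the content sums of the two sheets at the new node, in the three degenerate fibres. So $w$ is a polynomial of degree at most one, and these three numbers add up to zero with suitable signs. But the numbers are $s-u+1$, $s-u$ and $3$, with $s-u\geq2$. This is impossible, and the claim follows.

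For the last two boxes of row $j$ there is no choice. At $u=s-1$ the strip becomes $\{(j-1,s),(j,s-1)\}$, with content sum $2(s-j)$. At $u=s$ it becomes $\{(j,s-1),(j,s)\}$, with content sum $2(s-j)-1$.

\smallskip
\emph{Step 4: comparing the shapes.} We show by induction on $j\leq r$ that $\mu'_{js-2}$ consists of the first $j$ rows of $R$. For $j=1$ this follows from (\ref{content}), since only the last two boxes of the first row have content sum $2s-3$.

Assume the statement for $j-1$. From then on, the strip of $P'$ can use only the last two boxes of row $j-1$ and boxes in lower rows. At $u=s-1$, there are $s-1$ boxes of $\mu'$ below row $j-1$. A strip using two boxes of row $j-1$ has content sum $2(s-j)+1$, and one using none has content sum less than $2(s-j)$. By (\ref{content}), the strip consists of $(j-1,s)$ and a box of content $s-j-1$. So those $s-1$ boxes all lie in row $j$.

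The next box of $\mu'$ is $(j,s)$ or $(j+1,1)$. In the latter case the new strip would have content sum $2(s-j)$, $s-2j+1$ or $s-2j-1$. As $s\geq3$, none of these equals $2(s-j)-1$. This completes the induction.

Thus the shapes $\mu'_k$ also fill $R$ row by row. At the start of the chain, $P$ and $P'$ have the same shapes at all nodes. In particular both have a row on $X_3$. These shapes determine the limit series. Since the signs agree as well, $P'=P$.
\end{proof}

\end{document}
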